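\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\title{Sharp Convergence Bounds for the Graphical Calculus of Classical and Quantum Microformal Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{super}{Proposition (Super Case)}
\newtheorem*{outline}{Outline of the Paper}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\maketitle

\begin{abstract}
Swerdlow expanded pullbacks, compositions and coordinate transformations of Voronov's thick morphisms as formal sums over bipartite graphs. We make these expansions analytic, with optimal constants. To holomorphic data in any dimension, measured in any norm, we attach a plane region bounded by the maximum modulus curves of two gradients. If the region is non-empty, the sum over graphs converges at every loop order, and the Borel radius of the series in $\hbar$ is at least the area of the region. Optimal truncation then computes the oscillatory integral over a thimble with a correspondingly small exponential error. For one-variable data with non-negative coefficients the Borel radius equals the area. We also treat generating functions that depend on $\hbar$, and supermanifolds.
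\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Thick, or microformal, morphisms are due to Voronov \cite{V1,V2}. They are replacements for smooth maps under which functions pull back nonlinearly. Pulling back, composing and changing coordinates each amount to taking the critical value of a phase $S(q)+G(y)-yq$. For quantum thick morphisms \cite{V3,V2} one takes the oscillatory integral with this phase instead. Building on work of Cattaneo, Dherin and Felder \cite{CDF}, Swerdlow \cite{Sw} solved both problems in closed form. The critical value is a sum over bipartite trees, and the logarithm of the integral is
\[
\sum_{b\ge0}(\hbar/i)^{b-1}R_b ,
\]
where $R_b$ is a sum over connected bipartite graphs with $b$ loops.

These are identities of formal power series in $G$. Each $R_b$ is an infinite sum, and nothing is asserted about its convergence or its size. The question arises even for a single Taylor coefficient of a composition, which is in general an infinite sum of trees when the second generating function has a non-constant term of order zero.

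We answer it for holomorphic data. Let $s(v)$ be the maximum of $\|dS\|$ on the ball of radius $v$, let $g(u)$ be the maximum of $\|dG\|$ on the ball of radius $u$, and put
\[
\Omega=\{(u,v): s(v)<u,\ g(u)<v\}.
\]
Theorem \ref{thm:main} says that if $\Omega$ is non-empty, then every $R_b$ converges when summed by order in $G$, and
\[
\limsup_{b\to\infty}\left|\frac{R_b}{b!}\right|^{1/b}\le\frac1{\operatorname{Area}(\Omega)} .
\]
There is no dependence on the dimension, although each loop in a graph is a trace and can contribute a factor of the dimension to its weight. Both the condition for convergence and the constant are optimal. For one-variable data with non-negative coefficients, the inequality is an equality.

Several qualitative statements in this direction are known. Convergence of tree expansions for small analytic data follows from the implicit function theorem. Quantitative criteria in terms of absolute values of Taylor coefficients are given by Jansen, Kuna and Tsagkarogiannis \cite{JKT}, and the analytic theory of generating functions of symplectic groupoids is developed in \cite{Dh,Ca}. Our criterion uses only suprema of gradients, and it applies to series that are not absolutely convergent tree by tree. Bounds of the form $C^{b+1}b!$, for some $C$, are the basis of the analytic symbol calculus of Boutet de Monvel and Kr\'ee \cite{BK} and Sj\"ostrand \cite{Sj}. Exact large order asymptotics in terms of critical points are known for one-variable models \cite{Bo} and for regular edge-coloured graphs \cite{BMW1,BMW2}, and the equality case of our theorem is in the same spirit. We have not found the area bound, or an optimal constant for general holomorphic data, in the literature.

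The proof starts from a residue formula of Cauchy--Fantappi\`e--Leray type \cite{Le}. It is a form of the description of Borel transforms by vanishing cycles due to Malgrange \cite{Ma} and Pham \cite{Ph}, which Garay, de Goursac and van Straten \cite{GGS} applied to the star product. The main new step is a deformation of the cycle of integration, by a pseudo-gradient flow in a growing product of balls, along which the modulus of the phase increases at the rate at which area in $\Omega$ is swept out. For the equality case we use Cram\'er's device of exponential tilting, together with the recurrence of planar random walks.

\begin{outline}\normalfont
Section \ref{sec:prelim} recalls the formal expansions. After a model calculation in section \ref{sec:model}, we state the main theorem in section \ref{sec:region} and prove its classical part in section \ref{sec:classical}. The quantum part is proved in sections \ref{sec:qprelim} to \ref{sec:qsolve}, and its optimality in section \ref{sec:optimal}. Section \ref{sec:three} specialises to the three operations on thick morphisms. In the final discussion we disprove some natural strengthenings, treat the super case, and work out an example.
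\end{outline}

\section{Convergence for Classical Thick Morphisms}

\subsection{Preliminaries on the Graphical Calculus}\label{sec:prelim}

Let $E=\C^d$, $d\ge1$, carry an arbitrary norm, and give $E^*$ the dual norm. We write $yq=y^aq_a$ for the pairing, $|\cdot|$ for the Euclidean length, and a bar for coordinatewise conjugation. Put $h=\hbar/i$. Fix $U,V\in(0,\infty]$, a holomorphic function $G$ on $\{y\in E:\|y\|<U\}$, and a holomorphic function
\[
S(q)=S(0)+\varphi q+S^+(q),\qquad S^+(q)=O(|q|^2),
\]
on $\{q\in E^*:\|q\|<V\}$, with $\|\varphi\|<U$. Let $D$ be the product of these two balls. A translation of $y$ only changes $S$ by a linear term, so the origin of $E$ may be placed at $\varphi$ if we wish. A parameter $\eps$ counts the order in $G$, and the phase is
\[
F_\eps(y,q)=S(q)+\eps G(y)-yq .
\]

\begin{definition}
Consider connected graphs, with multiple edges allowed, in which each edge joins a black vertex to a white one and no black vertex has degree one. The weight $\langle\gamma\rangle$ of such a graph is found by placing $d^mS(0)$ at each black vertex of degree $m$ and $d^mG(\varphi)$ at each white vertex of degree $m$, and contracting along the edges. Summing over isomorphism classes, we put
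\[
R_b(\eps)=\sum_{n\ge0}\eps^n\sum_{\substack{\gamma\text{ with $b$ loops}\\ \text{and $n$ white vertices}}}\frac{\langle\gamma\rangle}{|\Aut\gamma|}.
\]
\end{definition}

Here $\Aut\gamma$ includes permutations of parallel edges, which \cite{Sw} absorbs into the weight. The inner sum is finite, because for $n\ge1$ there are at most $n+b-1$ black vertices. Voronov's oscillatory integral $(2\pi\hbar)^{-d}\int e^{F_\eps/h}\,dy\,dq$ is evaluated by the operator formula
\begin{equation}\label{eq:I}
I(S,\eps G)=e^{S(0)/h}\Big(e^{S^+(h\dd)/h}\,e^{\eps G/h}\Big)(\varphi),\qquad \dd=\dd/\dd y ,
\end{equation}
see \cite[Lemma 2.2]{Sw}. We take this as its definition. Apart from the first factor it lies in $\C((h))[[\eps]]$.

\begin{theorem}[{Swerdlow \cite[Propositions 1.4 and 2.6]{Sw}}]\label{thm:Sw}
The series $R_0(\eps)$ is the value of $F_\eps$ at the unique solution of $y=dS(q)$, $q=\eps\,dG(y)$ in formal power series in $\eps$. Moreover
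\[
I(S,\eps G)=\exp\sum_{b\ge0}h^{b-1}R_b(\eps).
\]
\end{theorem}

These are universal identities in the Taylor coefficients, so they hold for complex data. To measure growth in $b$, we define the \emph{Borel radius} of a series $x=\sum x_bh^b$ with coefficients in a normed space by
\[
1/\rho(x)=\limsup_{b\to\infty}\big(\|x_b\|/b!\big)^{1/b}.
\]

\subsection{A Model Calculation}\label{sec:model}

To see what to expect, take $d=1$, $S=q^2/2$ and $G=y^3/3$. Then \eqref{eq:I} gives
\[
I(S,G)=\sum_{n\ge0}\frac{(6n-1)!!}{9^n(2n)!}\,h^n .
\]
The ratio of consecutive coefficients is asymptotic to $6n$, so the Borel radius is $1/6$. The critical point equations describe the curves $y=q$ and $q=y^2$. These enclose a region in the positive quadrant, and its area is $\int_0^1(y-y^2)\,dy=1/6$. For general data we will replace the two curves by their majorants.

\subsection{The Trapping Region}\label{sec:region}

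\begin{definition}
For $0<u<U$ and $0<v<V$ put
\[
s(v)=\max_{\|q\|\le v}\|dS(q)\|,\qquad g(u)=\max_{\|y\|\le u}\|dG(y)\|,\qquad K(u,v)=\{\|y\|\le u,\ \|q\|\le v\}.
\]
The trapping region of $(S,G)$ and its critical coupling are
\[
\Omega=\{(u,v): s(v)<u,\ g(u)<v\},\qquad \eps_*=\sup\{v/g(u): s(v)<u\}\in(0,\infty].
\]
We write $A\in[0,\infty]$ for the area of $\Omega$, and $\Delta$ for the disc $|\eps|<\eps_*$.
\end{definition}

Note that $\Omega\neq\emptyset$ exactly when $\eps_*>1$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item[]
\item Every series $R_b(\eps)$, $b\ge0$, converges on $\Delta$.
\item If $\Omega\ne\emptyset$, then $\sum_bR_b(1)h^b$ has Borel radius at least $A$.
\item Suppose that $E=\C$ with its usual norm, that $\varphi=0$, that $G$ and $S$ have non-negative Taylor coefficients, and that $U$ and $V$ are their radii of convergence. If $G'(0)>0$, then $R_0(\eps)$ has radius of convergence exactly $\eps_*$. If $\Omega\ne\emptyset$, then the Borel radius in (b) is exactly $A$.
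\end{enumerate}
\end{theorem}

The extremal cases in (c) occur in every dimension and for every norm. Indeed, choose unit vectors $e\in E$ and $e^*\in E^*$ with $ee^*=1$. The functions $S(eq)$ and $G(ye^*)$ have the same majorants and the same graph weights as the one-variable functions $S$ and $G$.

If only one bound is known for each gradient, the theorem takes an explicit form.

\begin{corollary}\label{cor:sup}
Let $U,V<\infty$ and $\varphi=0$, and suppose that $\|dS\|\le\alpha U$ and $\|dG\|\le\beta V$, with $\alpha,\beta>0$. Then every $R_b(\eps)$ converges for $|\eps|<1/(\beta\max(1,\alpha))$. If $\beta<1$ and $\alpha\beta<1$, then the Borel radius of $\sum R_b(1)h^b$ is at least
\[
UV\cdot\begin{cases}(1-\beta)\big(1-\tfrac12\alpha(1+\beta)\big),&\alpha\le1,\\[2pt] (1-\alpha\beta)^2/(2\alpha),&\alpha\ge1.\end{cases}
\]
Neither constant can be increased, for any dimension, norm, $\alpha$ or $\beta$.
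\end{corollary}

We prove the theorem through a sequence of lemmas, and the corollary at the end of section \ref{sec:optimal}. The first lemma expresses the area as a line integral.

\begin{lemma}\label{lem:area}
Let $0<A'<A$. There is a smooth path $P(t)=(u(t),v(t))$ in $\Omega$, $0\le t\le1$, with $\dot u,\dot v>0$, such that the positive continuous function
\[
w(t)=\dot u\,\big(v-g(u)\big)+\dot v\,\big(u-s(v)\big)
\]
satisfies $\int_0^1w\,dt>A'$.
\end{lemma}

\begin{proof}
The functions $s$ and $g$ are continuous and non-decreasing. So $\Omega$ is open, and closed under coordinatewise maxima and minima. For $P=(u,v)\in\Omega$ let $\Omega_P=\Omega\cap\big((0,u]\times(0,v]\big)$. Taking maxima, we can make $\Omega_P$ contain any given compact subset of $\Omega$. Taking minima, we can make its area arbitrarily small. Hence there are points $P_j=(u_j,v_j)\in\Omega$, $j=0,1$, with $u_0<u_1$ and $v_0<v_1$, such that $\Omega_{P_1}\setminus\Omega_{P_0}$ has area greater than $A'$.

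Put $u(t)=u_0^{1-t}u_1^t$ and $v(t)=v_0^{1-t}v_1^t$. Hadamard's three circles theorem on complex lines through the origin gives $s(v(t))\le s(v_0)^{1-t}s(v_1)^t<u(t)$, and likewise $g(u(t))<v(t)$. So the path lies in $\Omega$.

The set $\Omega_{P_1}\setminus\Omega_{P_0}$ is swept out by the right and top edges of the rectangles $(0,u(t)]\times(0,v(t)]$, and these two families overlap only along the path. By monotonicity, the right edge meets $\Omega$ in $\{u\}\times(g(u),v]$ and the top edge meets it in $(s(v),u]\times\{v\}$. By Fubini's theorem the area is $\int_0^1w\,dt$.
\end{proof}

\subsection{Solving the General Equation}\label{sec:classical}

We use the Earle--Hamilton theorem \cite{EH}: a holomorphic map from a bounded domain in $\C^d$ into a compact subset of that domain has exactly one fixed point.

\begin{lemma}\label{lem:crit}
There is a holomorphic map $\eps\mapsto z_\eps=(y_\eps,q_\eps)$ from $\Delta$ to $D$ with the following properties. Whenever $s(v)<u$ and $|\eps|g(u)<v$, the point $z_\eps$ is interior to $K(u,v)$ and is the only critical point of $F_\eps$ in $K(u,v)$. The eigenvalues of $\eps\,d^2S(q_\eps)\,d^2G(y_\eps)$ have modulus less than one, so this critical point is non-degenerate.
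\end{lemma}

\begin{proof}
The map $J(y)=dS(\eps\,dG(y))$ sends the ball of radius $u$ into the closed ball of radius $s(v)<u$. Its fixed points correspond to the critical points in $K(u,v)$. So there is exactly one, and it is interior. It does not depend on $(u,v)$, since the coordinatewise minimum of two allowed pairs is allowed.

For small $\kappa>0$, the map $J+\kappa(J-y_\eps)$ also preserves the ball and fixes $y_\eps$. Cauchy's estimate for its iterates shows that the powers of $(1+\kappa)\,dJ(y_\eps)$ are bounded. This proves the claim on eigenvalues. The Hessian determinant of $F_\eps$ is $(-1)^d\det(1-dJ(y_\eps))\ne0$, so $z_\eps$ is holomorphic by the implicit function theorem and uniqueness.
\end{proof}

\begin{proof}[Proof of the assertions about $R_0$ in Theorem \ref{thm:main}]
The Taylor series of $z_\eps$ solves the formal system in Theorem \ref{thm:Sw}. So $R_0(\eps)$ is the Taylor series of the holomorphic function $F_\eps(z_\eps)$ on $\Delta$, which gives (a) for $b=0$.

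In the situation of (c), let $G'(0)>0$ and let $R_0$ have radius of convergence greater than $\eps_1>0$. We show that $\eps_*\ge\eps_1$. If $S'\equiv0$ then $\eps_*=\infty$, so assume otherwise. The formal solutions $y(\eps)$ and $q(\eps)$ have non-negative coefficients. The coefficients of $R_0'(\eps)=G(y(\eps))$ dominate those of $G'(0)y(\eps)$, so $y(\eps_1)<\infty$. By positivity, the identities $y=S'(q)$ and $q=\eps G'(y)$ hold on $[0,\eps_1]$ with values in $[0,\infty]$. Hence $y(\eps_1)\le U$, and $q(\eps_1)$ is finite and at most $V$. Both $y$ and $q$ are strictly increasing. For $0<\eps<\eps'<\eps_1$, put $u=y(\eps')$ and $v=\eps G'(u)$. Then $v<q(\eps')$, so $s(v)<u$. Therefore $\eps_*\ge v/g(u)=\eps$, and we let $\eps\to\eps_1$.
\end{proof}

\section{Convergence for Quantum Thick Morphisms}

From now on $R_0(\eps)$ denotes a function on $\Delta$, and we use the normalised phase
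\[
\Psi_\eps=R_0(\eps)-F_\eps,\qquad \Psi=\Psi_1 .
\]
It vanishes to second order at $z_\eps$.

\subsection{Preliminaries on Series and Cycles}\label{sec:qprelim}

We record two standard facts, with their proofs.

\begin{lemma}\label{lem:borel}
Consider formal Laurent series in $h$ with coefficients in a commutative Banach algebra. Multiplication by a power of $h$ does not change $\rho$. A sum or product has Borel radius at least the smaller of the two radii. If $x$ contains only positive powers of $h$, then $e^x$, $\log(1+x)$ and $(1+x)^{-1}$ have Borel radius at least $\rho(x)$.
\end{lemma}

\begin{proof}
The first two claims follow from the definition and the inequality $j!\,k!\le(j+k)!$. For the last, let $0<B<\rho(x)$, so that $\|x_b\|\le C(b-1)!\,B^{-b}$. There are $\binom{b-1}{k-1}$ ways to write $b=b_1+\dots+b_k$ with all $b_j\ge1$, and each has $\prod(b_j-1)!\le(b-k)!$. So the coefficient of $h^b$ in $x^k$ has norm at most $(b-1)!\,B^{-b}C^k/(k-1)!$. This is summable in $k$.
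\end{proof}

Let $\Sigma=(\mathbb R/2\pi\mathbb Z)\times S^{2d-1}$, where $S^{2d-1}\subset\C^d$ is the Euclidean unit sphere. By a \emph{cycle} we mean a continuous map $\Sigma\to\C^{2d}$. Holomorphic $2d$-forms are closed, so their integrals over cycles are defined and invariant under homotopy. The basic cycle and form are
\[
Z^\delta(\theta,\zeta)=(\delta\zeta,\ \delta e^{i\theta}\bar\zeta),\qquad \omega=\pm(2\pi i)^{-d-1}\,dy^1\wedge\dots\wedge dy^d\wedge dq_1\wedge\dots\wedge dq_d .
\]
On $Z^\delta$ we have $yq=\delta^2e^{i\theta}$. Up to a sign, the pullback of $dy\wedge dq/(yq)^d$ is
\[
i\,d\theta\wedge d\zeta\wedge\sum_j(-1)^{j-1}\bar\zeta_j\,d\bar\zeta_1\wedge\dots\widehat{d\bar\zeta_j}\dots\wedge d\bar\zeta_d .
\]
This form is invariant under rotations of $\theta$ and unitary maps of $\zeta$. By Stokes' theorem on the unit ball, its integral is $\pm(2\pi i)^{d+1}/(d-1)!$. We fix the sign of $\omega$ so that $(d-1)!\,\omega/(yq)^d$ pulls back to the invariant probability measure on $\Sigma$.

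\begin{lemma}\label{lem:CF}
If $f$ is holomorphic near $0\in\C^{2d}$ and $\delta$ is small, then for all $k\ge0$
\[
(d+k-1)!\int_{Z^\delta}\frac{f\,\omega}{(yq)^{d+k}}=\frac1{k!}\,(\dd_y\cdot\dd_q)^kf(0).
\]
\end{lemma}

\begin{proof}
It is enough to take $f=y^\mu q^\nu$. The average of $e^{i(|\nu|-k)\theta}\zeta^\mu\bar\zeta^\nu$ over $\Sigma$ vanishes unless $\mu=\nu$ and $|\mu|=k$, and is then $(d-1)!\,\mu!/(d+k-1)!$. So both sides equal $\mu!$ in that case, and zero otherwise.
\end{proof}

\subsection{A Residue Formula}

The phase $\Psi_0=(y-\varphi)q-S^+(q)$ has explicit Morse coordinates. Put
\[
T(q)=\int_0^1dS^+(tq)\,dt,\qquad \chi(\xi,\eta)=\big(\varphi+\xi+T(\eta),\ \eta\big).
\]
Then $T(0)=0$ and $T(q)q=S^+(q)$, so $\Psi_0\circ\chi=\xi\eta$. Also $\chi$ has Jacobian one. Let $Z_*=\chi\circ Z^\delta$ for a small $\delta$.

\begin{definition}
A cycle $Z$ in $D$ is $\eps$-admissible if there are a path $\eps(t)$ in $\Delta$ from $0$ to $\eps$ and a homotopy $Z_t$ in $D$ from $Z_*$ to $Z$ such that $\Psi_{\eps(t)}$ has no zero on $Z_t$.
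\end{definition}

\begin{lemma}\label{lem:small}
There is a holomorphic family of invertible matrices $M_\eps$, $\eps\in\Delta$, with
\[
\det M_\eps=\det\big(1-\eps\,d^2S(q_\eps)\,d^2G(y_\eps)\big)^{-1/2},\qquad\det M_0=1,
\]
such that $\Psi_\eps(z_\eps+M_\eps(\xi,\eta))=\xi\eta$ up to terms of third order. The cycle $z_\eps+M_\eps Z^\delta$ is $\eps$-admissible for all small $\delta$, locally uniformly in $\eps$.
\end{lemma}

\begin{proof}
Let $Q_\eps$ be the Hessian of $\Psi_\eps$ at $z_\eps$. On $\Delta$, solve the linear equation $M'=-\frac12Q^{-1}Q'M$ with $M_0=d\chi(0)$. Then $M^{\mathsf T}QM$ is constant, which gives the determinant and the quadratic term. So $\Psi_\eps=\delta^2e^{i\theta}+O(\delta^3)$ on $z_\eps+M_\eps Z^\delta$, uniformly on compact subsets of $\Delta$. At $\eps=0$, the same estimate holds along the homotopy $z_0+(\chi(tZ^\delta)-z_0)/t$, which joins this cycle to $Z_*$.
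\end{proof}

For later use we include amplitudes. Given holomorphic functions $a(y)$ and $c(q)$ on the two balls, put
\[
I_\eps[a,c]=e^{S(0)/h}\Big(c(h\dd)\,e^{S^+(h\dd)/h}\big(a\,e^{\eps G/h}\big)\Big)(\varphi).
\]

\begin{proposition}\label{prop:residue}
We have $e^{-R_0(\eps)/h}I_\eps[a,c]=\sum_{b\ge0}L_b[a,c](\eps)\,h^b$, where every coefficient converges on $\Delta$. For any $\eps$-admissible cycle $Z$,
\begin{equation}\label{eq:residue}
L_b[a,c](\eps)=(d+b-1)!\int_Z\frac{a\,c\,\omega}{\Psi_\eps^{\,d+b}} .
\end{equation}
Moreover $L_0[a,c](\eps)=a(y_\eps)\,c(q_\eps)\det M_\eps$.
\end{proposition}

\begin{proof}
We first check that there are no negative powers of $h$. For $a=c=1$ this is Theorem \ref{thm:Sw}. Applying that theorem to $\eps G+\tau a$ and taking $h\dd_\tau$ at $\tau=0$ gives the case $c=1$. The general case follows because $c(h\dd)(ae^{\eps G/h})=\tilde ae^{\eps G/h}$, where $\tilde a=c(h\dd+\eps\,dG)a$ is a power series in $h$ and $\eps$.

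Next, write $[h^k]$ for the coefficient of $h^k$. We claim that for $k\ge0$
\begin{equation}\label{eq:zero}
[h^k]\Big(c(h\dd)\,e^{S^+(h\dd)/h}a\Big)(\varphi)=(d+k-1)!\int_{Z_*}\frac{a\,c\,\omega}{\Psi_0^{\,d+k}} .
\end{equation}
By Lemma \ref{lem:CF}, the right side is $[h^k]$ of $e^{h\dd_\xi\cdot\dd_\eta}\big(a(\varphi+\xi+T(\eta))\,c(\eta)\big)$ at the origin. Both sides are therefore linear in a finite jet of $a$ at $\varphi$, and it suffices to test $a=e^{(y-\varphi)p}$ with $p\in E^*$. The two generating series are then $c(hp)e^{S^+(hp)/h}$ and $c(hp)e^{T(hp)p}$, which are equal.

Put $N_\eps=\Psi_0-\Psi_\eps=\eps G-R_0(\eps)+S(0)$. This is a function of $y$ alone, and it is $O(\eps)$. We have
\[
e^{-R_0(\eps)/h}I_\eps[a,c]=\sum_{n\ge0}\frac{h^{-n}}{n!}\Big(c(h\dd)\,e^{S^+(h\dd)/h}(aN_\eps^n)\Big)(\varphi).
\]
By \eqref{eq:zero} and the binomial series, the coefficient of $h^b$ for $b\ge0$ is
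\[
\sum_{n\ge0}\frac{(d+b+n-1)!}{n!}\int_{Z_*}\frac{a\,c\,N_\eps^n\,\omega}{\Psi_0^{\,d+b+n}}=(d+b-1)!\int_{Z_*}\frac{a\,c\,\omega}{(\Psi_0-N_\eps)^{d+b}} .
\]
The sum converges uniformly for small $\eps$. This proves \eqref{eq:residue} for $Z=Z_*$ near $\eps=0$.

Now evaluate the right side of \eqref{eq:residue} on the small cycles of Lemma \ref{lem:small}. The result does not depend on $\delta$. It is holomorphic on $\Delta$, because locally in $\eps$ the cycle can be kept fixed, and it agrees with the integral over $Z_*$ near $0$. So $L_b[a,c]$ converges on $\Delta$. For an arbitrary admissible homotopy, the integrals over the cycles $Z_t$ continue the germ at $0$ analytically along $\eps(t)$, which gives \eqref{eq:residue} in general. The formula for $L_0$ follows by letting $\delta\to0$.
\end{proof}

\subsection{Deforming the Cycle}

In view of \eqref{eq:residue}, we want an admissible cycle on which $|\Psi|$ is large. The next lemma is the heart of the argument. Inside $K(u,v)$, the only places where $|\Psi|$ may fail to be increasable are on the corner $\|y\|=u$, $\|q\|=v$. There the partial derivatives of $\Psi$ have norms at least $v-g(u)$ and $u-s(v)$, so enlarging the balls increases $|\Psi|$ at rate at least $w$.

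\begin{lemma}\label{lem:flow}
Let $0<A'<A$, and let $P(t)$ be the path of Lemma \ref{lem:area}. Let $Z$ be a smooth cycle in $K(P(0))$ on which $\Psi$ has no zero. Then there is a smooth homotopy $Z_t$ in $K(P(1))$, $0\le t\le1$, starting from $Z$, along which $\arg\Psi$ is constant and $|\Psi|$ has positive $t$-derivative, such that $|\Psi|>A'$ on $Z_1$.
\end{lemma}

\begin{proof}
Choose $0<\kappa<\min w$ with $\int_0^1w\,dt-\kappa>A'$, and then $\kappa'>0$ with $\kappa'(\dot u+\dot v)\le\kappa/2$. On $O=D\setminus\Psi^{-1}(0)$ put $\sigma=\bar\Psi/|\Psi|$ and
\[
Y=\sigma\,\dd_y\Psi=\sigma\big(q-dG(y)\big)\in E^*,\qquad W=\sigma\,\dd_q\Psi=\sigma\big(y-dS(q)\big)\in E .
\]
Along a curve in $O$ we have $\sigma\dot\Psi=\dot yY+W\dot q$. The real part of this is the derivative of $|\Psi|$, and the imaginary part is $|\Psi|$ times the derivative of $\arg\Psi$.

\emph{The vector field.} By duality and a partition of unity, there is a smooth map $n_0:O\to E$ with $\|n_0\|\le1$ and $\operatorname{Re}(n_0Y)\ge\|Y\|-\kappa'/2$. Put $x=n_0Y$ and $n=n_0\bar x/(|x|^2+\kappa'^2/4)^{1/2}$. Then $\|n\|\le1$, and $nY$ is real and at least $\|Y\|-\kappa'$. In the same way, choose a smooth map $n^*:O\to E^*$ with $\|n^*\|\le1$ such that $Wn^*$ is real and at least $\|W\|-\kappa'$. Let $\psi$ and $\psi^*$ be smooth non-negative functions on $E$ and $E^*$ that are positive exactly on the open unit balls. For a constant $\lambda>0$, consider the system
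\begin{equation}\label{eq:ode}
\dot y=\dot u\,n+\lambda\,\psi(y/u)\,\bar Y,\qquad \dot q=\dot v\,n^*+\lambda\,\psi^*(q/v)\,\bar W ,
\end{equation}
where $(u,v)=P(t)$. Whenever $\|y\|\ge u$ we have $\|\dot y\|\le\dot u$, so $\|y\|-u$ cannot become positive. The same holds for $\|q\|-v$. Thus a solution starting in $K(P(0))$ lies in $K(P(t))$ for as long as it exists. Along it, $\sigma\dot\Psi$ is real, and
\begin{equation}\label{eq:rate}
\sigma\dot\Psi\ge\dot u\|Y\|+\dot v\|W\|-\kappa/2+\lambda\Theta,\qquad \Theta=\psi(y/u)|Y|^2+\psi^*(q/v)|W|^2 .
\end{equation}

\emph{The choice of $\lambda$.} Let $m$ be half the minimum of $|\Psi|$ on $Z$, and consider the compact set
\[
\mathcal C=\{(t,z):0\le t\le1,\ z\in K(P(t)),\ |\Psi(z)|\ge m\}.
\]
Suppose that $\Theta=0$ at a point of $\mathcal C$. If $Y=0$ there, then $\|q\|\le g(u)<v$, which forces $W=0$. If $W=0$, then $\|y\|\le s(v)<u$, which forces $Y=0$. In either case the point is critical, so it is $z_1$ by Lemma \ref{lem:crit}. This contradicts $|\Psi|\ge m$. Hence $Y$ and $W$ are both non-zero, and so $\|y\|=u$ and $\|q\|=v$. It follows that
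\[
\|Y\|\ge v-g(u),\qquad\|W\|\ge u-s(v),\qquad \dot u\|Y\|+\dot v\|W\|\ge w .
\]
Consequently $\Theta$ has a positive lower bound on the compact subset of $\mathcal C$ where $\dot u\|Y\|+\dot v\|W\|\le w-\kappa/2$. Choose $\lambda$ so that $\lambda\Theta\ge w$ on that subset. Then \eqref{eq:rate} gives $\sigma\dot\Psi\ge w-\kappa>0$ on all of $\mathcal C$.

Solutions of \eqref{eq:ode} starting on $Z$ therefore stay in $\mathcal C$, and so exist up to $t=1$. They depend smoothly on the initial point, they preserve $\arg\Psi$, and they end with $|\Psi|\ge\int_0^1w\,dt-\kappa>A'$.
\end{proof}

\subsection{Solving the Quantum General Equation}\label{sec:qsolve}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Write $L_b=L_b[1,1]$. By Theorem \ref{thm:Sw} and Proposition \ref{prop:residue},
\begin{equation}\label{eq:LR}
\sum_{b\ge0}L_b(\eps)h^b=\exp\sum_{b\ge1}R_b(\eps)h^{b-1}.
\end{equation}
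Each $L_b$ is holomorphic on $\Delta$, and $L_0=\det M_\eps$ has no zero there. So $R_1=\log L_0$ is holomorphic on $\Delta$. The $R_b$ with $b\ge2$ are polynomials in the quotients $L_j/L_0$, so they are holomorphic too. This proves (a).

Now let $0<A'<A$. For small $\delta$, the cycle $z_1+M_1Z^\delta$ is $1$-admissible and lies in $K(P(0))$. Lemma \ref{lem:flow} deforms it to a smooth $1$-admissible cycle in $K=K(P(1))$ on which $|\Psi|>A'$. By \eqref{eq:residue},
\begin{equation}\label{eq:bound}
\big|L_b[a,c](1)\big|\le C\,(d+b-1)!\,A'^{-b}\max_K|ac| ,
\end{equation}
with $C$ independent of $a$, $c$ and $b$. Hence the left side of \eqref{eq:LR} has Borel radius at least $A$ at $\eps=1$. Part (b) follows from Lemma \ref{lem:borel}.
\end{proof}

The same flow shows that the series computes an actual integral.

\begin{proposition}\label{prop:thimble}
Let $0<A'<A$. There are a constant $C$ and, for each angle $\theta$, a piecewise smooth map $\mathcal T_\theta$ of the closed $2d$-dimensional disc into $D$, centred at $z_1$, with the following properties. Along each radius, $e^{-i\theta}\Psi$ increases from $0$ to $A'$. For $\arg h=\theta$ and all $N\ge0$,
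\[
\Big|\,2\pi i\,h^{-d}\int_{\mathcal T_\theta}e^{-\Psi/h}\,\omega-\sum_{b<N}L_b(1)h^b\Big|\le C\,(N+d-1)!\,\big(|h|/A'\big)^N .
\]
\end{proposition}

For $h=\hbar/i$ we have $2\pi i\,h^{-d}\omega=\pm(2\pi\hbar)^{-d}dy\wedge dq$. So the first term is Voronov's integral over the thimble $\mathcal T_{-\pi/2}$, divided by $e^{R_0(1)/h}$. Taking $N=\lfloor A'/\hbar\rfloor$ makes the error $O(\hbar^{1/2-d}e^{-A'/\hbar})$.

\begin{proof}
The holomorphic Morse lemma gives a chart $\chi_1$ centred at $z_1$, with derivative $M_1$, such that $\Psi\circ\chi_1=\xi\eta$. For $t=\tau e^{i\theta}$ with $0<\tau\le\delta^2$, put $\mathcal Z(t,\zeta)=\chi_1(Z^{\sqrt\tau}(\theta,\zeta))$. Extend this to $\tau\le A'$ by applying Lemma \ref{lem:flow} to $\chi_1\circ Z^\delta$ and reparametrising each trajectory by $|\Psi|$. Then $\Psi(\mathcal Z(t,\zeta))=t$, and the restriction of $\mathcal Z$ to each circle $|t|=\tau$ is $1$-admissible. Let $\mathcal T_\theta$ be its restriction to the ray $\arg t=\theta$, completed by the centre $z_1$.

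Away from the critical points of $\Psi$, write $\omega=d\Psi\wedge\nu$ with $\nu$ smooth. Put $\mathcal B(t)=2\pi i\int_{S^{2d-1}}\mathcal Z(t,\cdot)^*\nu$. For every integer $m$,
\[
\frac1{2\pi i}\oint_{|t|=\tau}\mathcal B(t)\,t^{-m}\,dt=\int_{\mathcal Z(|t|=\tau)}\Psi^{-m}\omega .
\]
For $m\ge d$ this equals $L_{m-d}(1)/(m-1)!$, by \eqref{eq:residue}. For $m<d$ it vanishes, since it is independent of $\tau$ and is $O(\tau^{d-m})$. These Fourier coefficients determine the continuous function $\mathcal B$ on each circle, so
\[
\mathcal B(t)=\sum_{b\ge0}\frac{L_b(1)}{(d+b-1)!}\,t^{d+b-1}\qquad(0<|t|\le A').
\]
The integral term in the statement is $h^{-d}\int_0^{A'e^{i\theta}}e^{-t/h}\mathcal B(t)\,dt$. Put $C=\sum|L_b(1)|A'^b/(d+b-1)!$, which is finite, and extend $\mathcal B$ by zero for $|t|>A'$. Then for every $t\neq0$, the function $\mathcal B$ differs from the sum of the terms with $b<N$ by at most $C|t|^{N+d-1}A'^{-N}$. Integrating this against $|h|^{-d}e^{-|t/h|}$ along the whole ray gives the result.
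\end{proof}

\subsection{Optimality}\label{sec:optimal}

We use the theorem of Chung and Fuchs \cite{CF}: if a probability measure $\mu$ on $\mathbb Z^2$ has mean zero and finite second moments, then $\sum_b\mu^{*b}(0)=\infty$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}(c)]
Here $s=S'$ and $g=G'$ on the positive axis. We assume $\Omega\ne\emptyset$, and must show that the Borel radius is at most $A$.

\emph{Reduction to polynomials.} If $S'$ or $G'$ is constant, then $\Omega$ contains a half-strip. If both are affine, then $\Omega$ is stable under dilation by any factor greater than one. In these cases $A=\infty$ and there is nothing to prove. Otherwise, for large $N$, the Taylor polynomials $S_N$ and $G_N$ of order $N$ have degrees at least two, and one has degree at least three. Their trapping regions $\Omega_N\supset\Omega$ are then bounded, and they decrease with $N$. The intersection of the $\Omega_N$ differs from $\Omega$ only within the graphs of $s$ and $g$ and the lines $u=U$, $v=V$. So the area of $\Omega_N$ tends to $A$. All graph weights are non-negative, so truncation can only decrease $R_b(1)$ and increase the Borel radius. We may therefore assume that $S$ and $G$ are polynomials with degrees as above.

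\emph{A constant term formula.} For $0\le\eps\le1$, the numbers $y_\eps$ and $q_\eps$ are non-negative and non-decreasing in $\eps$. Hence
\[
\Psi_\eps\big(z_\eps+(\xi,\eta)\big)=\xi\eta-\hat S_\eps(\eta)-\hat G_\eps(\xi),
\]
where $\hat S_\eps$ and $\hat G_\eps$ vanish to second order and have non-negative coefficients that are non-decreasing in $\eps$. By Lemma \ref{lem:crit} we have $S''(q_1)G''(y_1)<1$. So we can choose $\kappa$ with $S''(q_1)<\kappa$ and $\kappa G''(y_1)<1$. For small $\delta$ this gives
\[
\hat S_\eps(\delta)+\hat G_\eps(\kappa\delta)<\kappa\delta^2\qquad(0\le\eps\le1).
\]
Thus $\Psi_\eps$ has no zero on the torus $z_\eps+(\kappa\delta\zeta,\delta e^{i\theta}\bar\zeta)$. At $\eps=0$ this torus is joined to $Z_*$ as follows. First rescale the radius of $\xi$ in $Z_*$ to $\kappa\delta$. Then use the cycles $(\xi+tT(\eta),\eta)$, on which $\Psi_0=\eta(\xi-(1-t)T(\eta))$ is non-zero because $|T(\eta)|<\kappa\delta$. So the torus at $\eps=1$ is admissible. Drop the subscript $1$ from $\hat S$ and $\hat G$. Formula \eqref{eq:residue} now says that $L_b(1)/b!$ is the coefficient of $\xi^{-1}\eta^{-1}$ in $f^{b+1}$, where
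\[
f(\xi,\eta)=\sum_{j\ge0}\frac{(\hat S(\eta)+\hat G(\xi))^j}{(\xi\eta)^{j+1}} .
\]

\emph{Comparison with the area.} The Laurent series $f$ has non-negative coefficients. It converges to $1/p$ on the part of the open positive quadrant where
\[
p(u,v)=uv-\hat S(v)-\hat G(u)>0 .
\]
This set is non-empty, and it is bounded because of the degrees. So $p$ attains its maximum $p_*>0$ at a point $(u_*,v_*)$ of the set. In the rectangle $(0,u_*)\times(0,v_*)$, the points with $u\le\hat S'(v)$ have area at most $\hat S(v_*)$, and those with $v\le\hat G'(u)$ have area at most $\hat G(u_*)$. The remaining points lie in $\Omega$ after translation by $z_1$, because $S'(q_1+v)=y_1+\hat S'(v)$ and $G'(y_1+u)=q_1+\hat G'(u)$. Therefore $p_*\le A$.

\emph{The random walk.} The series $p_*f(u_*\xi,v_*\eta)$ is the generating function of a probability measure $\mu$ on $\mathbb Z^2$. It converges near $(1,1)$, so $\mu$ has finite moments. The mean of $\mu$ is zero because $(u_*,v_*)$ is a critical point of $p$. The term $j=0$ shows that $\mu(-1,-1)>0$, and
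\[
\frac{L_b(1)}{b!}=\frac{u_*v_*}{p_*^{b+1}}\,\mu^{*(b+1)}(-1,-1)\ge\frac{u_*v_*}{p_*^{b+1}}\,\mu(-1,-1)\,\mu^{*b}(0,0).
\]
By the Chung--Fuchs theorem, $\sum L_b(1)p_*^b/b!$ diverges. So $\sum L_b(1)h^b$ has Borel radius at most $p_*\le A$. By \eqref{eq:LR} and Lemma \ref{lem:borel}, the same holds for $\sum R_b(1)h^b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sup}]
Rescaling $y$ by $U$, $q$ by $V$, and $S,G,h$ by $UV$, we may take $U=V=1$. The Schwarz lemma gives $s(v)\le\alpha v$, and we have $g\le\beta$. So $\eps_*\ge1/(\beta\max(1,\alpha))$, and $\Omega$ contains $\{\alpha v<u<1,\ \beta<v<1\}$, whose area is the stated constant.

For optimality it suffices to take $d=1$, by the observation following Theorem \ref{thm:main}. For $0<\tau<1$ and $N\ge2$, the polynomials with
\[
S'(q)=\alpha\big((1-\tau)q+\tau q^N\big),\qquad G'(y)=\beta\big(1-\tau+\tau y^N\big),\qquad S(0)=G(0)=0,
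\]
satisfy the hypotheses. Fix $\eps>0$, and suppose that $u,v>0$ satisfy $S'(v)<u$ and $\eps G'(u)<v$. Then $\max(u,v)<m_N$, where $m_N=(\tau\min(\alpha,\eps\beta))^{-1/(N-1)}$ tends to $1$ as $N\to\infty$. Hence
\[
\alpha(1-\tau)v<u<m_N,\qquad\eps\beta(1-\tau)<v<m_N .
\]
If $\eps\beta\max(1,\alpha)>1$, there are no such points for small $\tau$ and large $N$, so $\eps_*\le\eps$. For $\eps=1$, the area of this set tends to the stated constant as $N\to\infty$ and then $\tau\to0$. Now apply Theorem \ref{thm:main}(c).
\end{proof}

\subsection{Pullbacks, Compositions and Coordinate Transformations}\label{sec:three}

Generating functions of quantum thick morphisms depend on parameters and on $\hbar$, so we need a uniform version of the theorem. Let
\[
S_h=S+\sum_{k\ge1}h^kS_k,\qquad G_h=G+\sum_{k\ge1}h^kG_k ,
\]
where the coefficients are now jointly holomorphic in their variable and in a parameter $p$ in an open subset of $\C^l$. Suppose that both series have Borel radius at least $B>0$ in the supremum norm on each compact set. Substituting them into the graph expansion and collecting powers of $h$ gives
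\[
h\log I(S_h,\eps G_h)=\sum_{b\ge0}\tilde R_b(\eps,p)\,h^b .
\]

\begin{proposition}\label{prop:param}
Suppose that at $p=p_0$ the trapping region of $(S,G)$ is non-empty, with area $A$. Let $0<A'<\min(A,B)$. There is a neighbourhood of $p_0$ on which every series $\tilde R_b$ converges uniformly at $\eps=1$, and on which $\sum\tilde R_b(1,p)h^b$ has Borel radius at least $A'$ in the supremum norm.
\end{proposition}

\begin{proof}
The inequalities defining $\Omega$ are open conditions on $p$. So there is an $\eps_1>1$ with $\eps_*>\eps_1$ for all $p$ near $p_0$. The objects $z_\eps$, $M_\eps$ and $L_b[a,c]$ are jointly holomorphic in $\eps$ and $p$, by their construction. The homotopy used to prove \eqref{eq:bound} at $p_0$ is compact, and $Z_*$ depends continuously on $p$. So its final cycle remains admissible for $p$ near $p_0$, with $|\Psi|>A'$ on it. Thus \eqref{eq:bound} holds uniformly near $p_0$.

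We have $I(S_h,\eps G_h)=I_\eps[a,c]$, where
\[
a=e^{\eps(G_h-G)/h}=\sum a_jh^j,\qquad c=e^{(S_h-S)/h}=\sum c_kh^k .
\]
The $a_j$ are entire in $\eps$, and both series have Borel radius at least $B$ by Lemma \ref{lem:borel}. The coefficient of $h^b$ in $e^{-R_0(\eps)/h}I_\eps[a,c]$ is $\sum_{j+k+m=b}L_m[a_j,c_k]$. It is holomorphic for $|\eps|<\eps_1$. At $\eps=1$ it is at most $C(b+1)^2(d+b-1)!\,A'^{-b}$ in modulus. The leading coefficient $a_0(y_\eps)c_0(q_\eps)\det M_\eps$ has no zero, so we can take the logarithm using Lemma \ref{lem:borel}.
\end{proof}

This applies to each of the three operations in \cite{Sw}. In each case the coefficient of $h^0$ is the classical result.

\emph{Pullbacks.} To pull back $e^{if/\hbar}$ by a morphism with generating function $S_\hbar(x,q)$, take $G=f$ and $p=x$. The expansion converges at every loop order near each point $x$ where the trapping region is non-empty. A holomorphic amplitude in front of $e^{if/\hbar}$ is covered by Proposition \ref{prop:residue} and \eqref{eq:bound}.

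\emph{Compositions.} To compose morphisms with generating functions $S_\hbar(x,q)$ and $G_\hbar(y,r)$, take $p=(x,r)$. Suppose that the trapping region is non-empty at $(x_0,0)$. The convergence is uniform near that point, so we may expand in $r$ term by term. This sums the infinite series over white-weighted graphs that \cite{Sw} gives for each Taylor coefficient of the composition. If $G(y,0)$ is constant, the hypothesis is automatic, and $A=\int_0^V\max(U-s(v),0)\,dv$.

\emph{Coordinate transformations.} For a holomorphic change $x=x(x')$, $y'=y'(y)$, take $G=y'(y)q'$ and $p=(x',q')$. At $q'=0$ we have $g=0$, so the trapping region is again non-empty. Hence the property of being a holomorphic generating function with positive Borel radius does not depend on the choice of holomorphic coordinates.

\addcontentsline{toc}{section}{Discussion and Example Calculation}
\section*{Discussion and Example Calculation}

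\addcontentsline{toc}{subsection}{The Limits of the Theorem}
\subsection*{The Limits of the Theorem}

Three natural strengthenings of Theorem \ref{thm:main} are false.

First, the theorem does not extend to arbitrary formal $S$. For $G(y)=yp$ we have $R_0(\eps)=S(\eps p)$, which can diverge for every $\eps\neq0$.

Secondly, the graphs cannot be summed in an arbitrary order. Take $S=q^2/2$ and $G'=\frac25(1+y-y^2)$, with $G(0)=0$. Then $g(1)=2/\sqrt5<1$, so $\Omega\ne\emptyset$ and every $R_b(1)$ converges. The absolute values of the weights are the weights for $G'=\frac25(1+y+y^2)$, for which $\eps_*=5/6$. By Theorem \ref{thm:main}(c), the sum over individual trees is not absolutely convergent.

Thirdly, the series need not be Borel summable along the positive $\hbar$-axis, even for real polynomials. Take $S=q^2/2$ and $G=-y^6/6$. Apart from the single vertices, which have weight zero, a contributing graph with $n$ white vertices has $2n+1$ loops and sign $(-1)^n$. Since $h^{2n}=(-1)^n\hbar^{2n}$, the series $\log I$ has non-negative coefficients as a series in $\hbar$. Applying Theorem \ref{thm:main}(c) to $+y^6/6$ shows that its Borel radius is $\int_0^1(u-u^5)\,du=1/3$. By Pringsheim's theorem, its Borel transform is singular at the positive point $1/3$.

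\addcontentsline{toc}{subsection}{The Super Case}
\subsection*{The Super Case}

Now let $S$ and $G$ be even functions that also depend on finitely many odd variables, with coefficients in a finite-dimensional Grassmann algebra $\Lambda$, and holomorphic in the even variables as before. Let $S^\circ$ and $G^\circ$ be obtained by setting all odd variables and all generators of $\Lambda$ to zero. We define $I(S,\eps G)$ by \eqref{eq:I}. Its logarithm still has the form $\sum_{b\ge0}h^{b-1}R_b(\eps)$, with $R_0$ the formal critical value \cite{V2,Sw}. The signs in the graph expansion are described in \cite{Sw,Sw2}, but we will not need them.

One extra hypothesis is unavoidable. With two odd coordinates $\vartheta^1,\vartheta^2$ and conjugate momenta $\pi_1,\pi_2$, the data $S=\pi_1\pi_2$ and $G=\lambda\vartheta^1\vartheta^2$ give $R_1=\log(1\pm\eps\lambda)$, although $S^\circ=G^\circ=0$. This one-loop effect is the only obstruction.

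\begin{super}
Suppose that the trapping region of $(S^\circ,G^\circ)$ is non-empty, with area $A$, and that the body of $R_1(\eps)$ has radius of convergence greater than one. Then every $R_b(\eps)$ has radius of convergence greater than one, and $\sum R_b(1)h^b$ has Borel radius at least $A$.
\end{super}

\begin{proof}
The differences $S-S^\circ$ and $G-G^\circ$ are nilpotent, so $e^{(S-S^\circ)/h}$ and $e^{\eps(G-G^\circ)/h}$ are polynomials in $1/h$ and $\eps$. Carry out the derivatives in the odd variables. This writes $I(S,\eps G)$ as a finite $\Lambda$-linear combination of terms $h^k\eps^lI_\eps[a,c]$ formed with the pair $(S^\circ,G^\circ)$. Let $R_0^\circ$ be the tree sum of that pair, and put $X=e^{-R_0^\circ(\eps)/h}I(S,\eps G)$. By Proposition \ref{prop:residue} and \eqref{eq:bound}, $X$ is a Laurent series in $h$ with coefficients holomorphic on $\Delta$, and it has Borel radius at least $A$ at $\eps=1$.

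Denote bodies by a superscript $\flat$. Modulo the generators of $\Lambda$, the formal critical point has zero odd components, so $R_0^\flat=R_0^\circ$. Hence $X^\flat$ is a power series in $h$ with constant term $X^\flat_0=\exp R_1^\flat$. This has no zero on some disc of radius greater than one. Finally,
\[
\log X=R_1^\flat+\log\frac{X^\flat}{X^\flat_0}+\log\Big(1+\frac{X-X^\flat}{X^\flat}\Big),
\]
and the last logarithm is a finite sum because $X-X^\flat$ is nilpotent. So the coefficients of $\log X$ are holomorphic on a disc of radius greater than one, and Lemma \ref{lem:borel} gives the bound on the Borel radius.
\end{proof}

\addcontentsline{toc}{subsection}{Example Calculation}
\subsection*{Example Calculation}

We end with a case in which each loop order is an infinite sum. Take $S=q^2/2$ and $G=\lambda e^y$ with $\lambda>0$. Every black vertex that contributes has degree two and can be read as an edge, so $R_b$ is the generating function of connected multigraphs with $b$ loops, weighted by their symmetries.

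Here $s(v)=v$ and $g(u)=\lambda e^u$, so $\eps_*=1/(e\lambda)$. For $\lambda<1/e$, let $u_-<u_+$ be the two real roots of $u=\lambda e^u$. The critical point is $z_1=(u_-,u_-)$, and
\[
R_0(1)=u_--\tfrac12u_-^2,\qquad R_1(1)=-\tfrac12\log(1-u_-),
\]
which are the familiar series for trees and for graphs with one cycle. The trapping region is $\{\lambda e^u<v<u\}$. By Theorem \ref{thm:main}(c), the Borel radius of the full loop expansion is exactly
\[
\int_{u_-}^{u_+}(u-\lambda e^u)\,du=(u_+-u_-)\Big(\frac{u_++u_-}2-1\Big).
\]
For instance, $\lambda=\frac12\log2$ gives $u_-=\log2$ and $u_+=\log4$, and the Borel radius is $\big(\frac32\log2-1\big)\log2\approx0.0275$.

\end{document}
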